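\documentclass[11pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hv}{{\bf h}}
\newcommand{\nv}{{\bf n}}
\newcommand{\sv}{{\bf s}}
\newcommand{\tv}{{\bf t}}
\newcommand{\uv}{{\bf u}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\gv}{{\bf g}}
\newcommand{\dv}{\boldsymbol{\delta}}
\newcommand{\Am}{{\bf A}}
\newcommand{\Bm}{{\bf B}}
\newcommand{\Dm}{{\bf D}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Pm}{{\bf P}}
\newcommand{\Rm}{{\bf R}}
\newcommand{\Sm}{{\bf S}}
\newcommand{\Vm}{{\bf V}}
\newcommand{\Wm}{{\bf W}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Gc}{{\cal G}}
\newcommand{\Jc}{{\cal J}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\htp}{^{\sf H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
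\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{\bf A}

\begin{document}
\title{A Short Variational Proof for Random Beamforming over Correlated Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multiple-input multiple-output (MIMO) multiple access channel with Haar-distributed precoders, whose fading matrices have independent columns with individual covariance matrices. Hoydis, Couillet and Debbah showed that its normalized mutual information approaches a deterministic expression defined through a system of fixed-point equations. We give a short and self-contained proof of this theorem, including the unique solvability of the equations and the convergence of the algorithm which solves them. The precoders, and then the channel columns, are removed one at a time, each at the price of a minimization over one scalar. The value of the resulting minimization problem is the deterministic approximation. The proof uses no Stieltjes transforms, no stability analysis of the equations and no bound on the spectral norm of the channel. It needs only four moments, allows all covariance matrices to be distinct, and gives an error of order $N^{-2/5}$ for $N$ receive antennas.
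\end{abstract}

\section{Introduction}
A multi-antenna transmitter which does not know its channel can send its data streams along randomly chosen orthonormal directions. With correlated fading and several such transmitters, the mutual information depends on two layers of randomness, the precoders and the channels, and an exact evaluation appears out of reach. Hoydis, Couillet and Debbah \cite{HCD} found a deterministic approximation which becomes exact for large arrays, and applied it to power allocation and stream control.

Their proof treats the two layers by two earlier theorems of random matrix theory, one for Haar matrices and one for matrices with independent columns. The first theorem yields a system of equations with random coefficients, whose solution must then be compared with that of a deterministic system. The purpose of this paper is to show that one can do without both theorems and without the comparison.

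We work with the log-determinant itself and apply two replacement rules. First, a precoded power matrix can be replaced by a multiple $x\Id$ of the identity, if one adds an explicit penalty $\Psi(x)$ and minimizes over $x$. This follows from Newton's inequalities for the coefficients of the expected determinant, and from concentration of the Haar measure. Second, the rank-one contribution of a channel column can be replaced by $t$ times its mean, if one adds the penalty $\phi(t)=t-1-\log t$ and minimizes over $t$. This is the identity
\begin{align}\label{eq:legendre}
\log(1+a)=\min_{0<t\le 1}\,[\,ta+\phi(t)\,],\qquad a\ge0,
\end{align}
applied to a quadratic form of small variance. Both rules hold uniformly in the remaining parameters, so that their errors simply add up. What is left is a deterministic minimization problem, convex in the logarithms of its variables, whose optimality conditions are the equations of \cite{HCD}.

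In this way we prove the mutual information theorem \cite[Theorem 4]{HCD} and the theorem on the fundamental equations \cite[Theorem 3]{HCD} on which its statement rests. The results of \cite{HCD} on linear detection and on power allocation are separate statements and are not treated here.

Section~\ref{sec:sys} fixes the model and Section~\ref{sec:literature} reviews earlier proofs and the origin of our tools. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}, and Section~\ref{sec:con} concludes. The proofs are in Appendix~\ref{app:proofs}. The standard facts on which they rely are collected in Appendices~\ref{app:related} and~\ref{app:lemmas}.

\vspace{6pt}\textbf{Notations}: Matrices and vectors are set in boldface, and $(\cdot)\htp$ is the conjugate transpose. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $\Am\preceq\Bm$ if $\Bm-\Am$ is nonnegative definite. Real vectors are ordered coordinatewise, and $\RR_+=[0,\infty)$.

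\section{System model}\label{sec:sys}
A receiver with $N$ antennas observes $K$ transmitters through
\begin{align*}
\yv=\sum_{k=1}^K\Hm_k\Wm_k\Pm_k^{\frac12}\sv_k+\nv .
\end{align*}
The symbols $\sv_k\sim\mathcal{CN}(0,\Id_{n_k})$ and the noise $\nv\sim\mathcal{CN}(0,\rho\Id_N)$ are independent, $\rho>0$, and
\begin{itemize}
\item[(i)] $\Hm_k\in\CC^{N\times N_k}$ has columns $\hv_{kj}=\Rm_{kj}^{\frac12}\uv_{kj}$, where $\Rm_{kj}$ is deterministic, Hermitian and nonnegative definite, and $\uv_{kj}$ has i.i.d.\ entries of mean zero and variance $1/N$;
\item[(ii)] $\Wm_k$ consists of the first $n_k$ columns of an $N_k\times N_k$ Haar unitary matrix $\Vm_k$, where $1\le n_k\le N_k$;
\item[(iii)] $\Pm_k=\diag(p_{k1},\dots,p_{kn_k})$ is deterministic with $p_{ki}\ge0$;
\item[(iv)] all vectors $\uv_{kj}$ and matrices $\Vm_k$ are independent.
\end{itemize}
We set $c_k=n_k/N_k$, $\bar c_k=N_k/N$, $M=\sum_kN_k$, and $p_{ki}=0$ for $n_k<i\le N_k$. The normalized mutual information is
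\begin{align*}
I_N(\rho)=\frac1N\log\det\Big(\Id_N+\frac1\rho\Bm_N\Big),\qquad
\Bm_N=\sum_{k=1}^K\Hm_k\Wm_k\Pm_k\Wm_k\htp\Hm_k\htp .
\end{align*}
In limits $N\to\infty$, the numbers $K$ and $\rho$ are fixed and all other parameters may vary with $N$.

\section{State-of-the-art}\label{sec:literature}
The proof in \cite{HCD} starts from the deterministic equivalent for Haar precoders over fixed channels, obtained by the Stieltjes transform method in \cite{CHD}. This result requires almost surely bounded norms $\|\Hm_k\|$, and for this reason the $\Rm_{kj}$ are drawn from a finite family. The resolvent theorem of Wagner \emph{et al.} \cite{WCDS} then shows that the random equations are close to deterministic ones. Their solutions are compared for large $\rho$, and Vitali's theorem extends the comparison to all $\rho$. Unique solvability is proved separately, with the standard functions of Yates \cite{Yates} and an auxiliary random matrix model.

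The journal version of \cite{CHD} incorporates these results, assuming $\limsup c_k<1$ and almost surely bounded channel norms. The two-stage scheme is developed further in \cite{Iter}. Speicher and Vargas \cite{SV} recover the equations for fixed channels by operator-valued free probability, and Louart \cite{Louart} treats resolvents of matrices with heterogeneous columns by a contraction argument. Each of these last two works concerns one of the two layers. We know of no earlier proof for the full model which avoids resolvent approximations.

Our tools have the following precedents. The formula \eqref{eq:ffc} for the expected determinant is the finite free multiplicative convolution of Marcus, Spielman and Srivastava \cite{MSS}. Arizmendi and Johnston \cite{AJ} use it to derive variational formulas for logarithmic potentials of free convolutions, and point out that the expected determinant is governed by the typical spectrum. See also \cite{CBG} for the additive case and \cite{CGE} for concentration of the MIMO mutual information. Jalowy, Kabluchko and Marynych \cite{JKM} analyze finite free convolutions through the Legendre transform of log-concave coefficient sequences. Our Lemma~\ref{lem:det} is a non-asymptotic statement of this kind, and is close to the capacity bounds of Anari and Oveis Gharan \cite{AOG}. Removing one variable at a time under nested infima is the scheme of Gurvits's proof of the van der Waerden bound \cite{Gurvits}, and exchanging one summand at a time is Lindeberg's method. Finally, the stationarity of the deterministic approximation in its parameters, and the monotonicity of the fixed-point maps, are already used in \cite{HCD}. Our contribution is the combination of these ideas into a direct proof.

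\section{Main Results}\label{sec:main}
For $\xv\in\RR_+^K$, $\dv=(\delta_{kj})\in\RR_+^M$, and scalars $x,g\ge0$ with $gx<\bar c_k$, define
\begin{align*}
f_k(x,g)&=\frac1N\tr\Pm_k\big(g\Pm_k+[\bar c_k-gx]\Id_{n_k}\big)^{-1},\qquad
q_k(\xv,\dv)=\frac1N\sum_{j=1}^{N_k}\frac{\delta_{kj}}{1+x_k\delta_{kj}},\\
d_{kj}(\xv,\dv)&=\frac1N\tr\Rm_{kj}\Bigg(\frac1N\sum_{l=1}^K\sum_{m=1}^{N_l}\frac{x_l\Rm_{lm}}{1+x_l\delta_{lm}}+\rho\Id_N\Bigg)^{-1}.
\end{align*}
The first result is purely deterministic.

\vspace{6pt}\begin{theorem}[Fundamental equations]\label{th:fundeq}
The system
\begin{align}\label{eq:system}
\bar g_k=f_k(\bar g_k,g_k),\qquad g_k=q_k(\bar\gv,\dv),\qquad \delta_{kj}=d_{kj}(\bar\gv,\dv)
\end{align}
has exactly one \emph{admissible} solution, that is, one with $\bar g_k,g_k,\delta_{kj}\ge0$ and $g_k\bar g_k<c_k\bar c_k$ for all $k,j$. It is the limit as $r\to\infty$ of the following algorithm, in which all inner limits exist. Start from $\gv^{(0)}=\bar\gv^{(0)}=0$, and for $r\ge1$ let
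\begin{itemize}
\item $\dv^{(r)}$ be the limit of the iterates of $d(\bar\gv^{(r-1)},\cdot)$ from any nonnegative initial value;
\item $\gv^{(r)}=q(\bar\gv^{(r-1)},\dv^{(r)})$;
\item $\bar g_k^{(r)}$ be the limit of the iterates of $f_k(\cdot,g_k^{(r-1)})$ from any initial value in $[0,c_k\bar c_k/g_k^{(r-1)})$.
\end{itemize}
Here and below, a positive number divided by zero is $\infty$.
\end{theorem}\vspace{6pt}

For the approximation of the mutual information we need two assumptions, with positive constants which do not depend on $N$.

\vspace{6pt}\begin{assumption}\label{as:norms}
For all $k,j$, we have $\|\Rm_{kj}\|\le R$, $\|\Pm_k\|\le P$ and $\bar c_k\le\bar c_+$.
\end{assumption}
\begin{assumption}\label{as:moments}
The entries of $\sqrt N\uv_{kj}$ have fourth absolute moment at most $\kappa$.
\end{assumption}

\vspace{6pt}\begin{theorem}[Mutual information]\label{th:mutinf}
Assume \textbf{A}~\ref{as:norms} and \textbf{A}~\ref{as:moments}. With the admissible solution of \eqref{eq:system}, define
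\begin{align*}
\bar I_N(\rho)&=\bar V_N(\rho)+\sum_{k=1}^K\Big[\frac1N\log\det\big([\bar c_k-g_k\bar g_k]\Id_{n_k}+g_k\Pm_k\big)\\
&\hspace{10em}+(1-c_k)\bar c_k\log(\bar c_k-g_k\bar g_k)-\bar c_k\log\bar c_k\Big],\\
\bar V_N(\rho)&=\frac1N\log\det\Bigg(\Id_N+\frac1{\rho N}\sum_{k,j}\frac{\bar g_k\Rm_{kj}}{1+\bar g_k\delta_{kj}}\Bigg)-\sum_{k}\bar g_kg_k+\frac1N\sum_{k,j}\log(1+\bar g_k\delta_{kj}).
\end{align*}
There is a constant $C$, depending only on $K,\rho,R,P,\bar c_+,\kappa$, such that
\begin{align}\label{eq:rate}
\big(\EE|I_N(\rho)-\bar I_N(\rho)|^4\big)^{1/4}\le CN^{-2/5}.
\end{align}
In particular,
\begin{align*}
(i)\quad I_N(\rho)-\bar I_N(\rho)\xrightarrow[N\to\infty]{\text{a.s.}}0,\qquad
(ii)\quad \EE I_N(\rho)-\bar I_N(\rho)\xrightarrow[N\to\infty]{}0 .
\end{align*}
\end{theorem}

\vspace{6pt}\begin{remark}
The hypotheses of \cite[Theorem 4]{HCD} imply \textbf{A}~\ref{as:norms} and \textbf{A}~\ref{as:moments} for large $N$. Its moment condition of order $4+\epsilon$ is understood, as \cite{CHD} makes explicit, as a uniform bound for the entries of $\sqrt N\uv_{kj}$. We do not need a finite family of covariance matrices or a lower bound on $\bar c_k$, and the cases $c_k\to0$ and $c_k=1$ are included.
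\end{remark}\vspace{6pt}

Both theorems rest on a variational description of $\bar I_N(\rho)$. Recall that $\phi(t)=t-1-\log t$ and put
\begin{align}\nonumber
\Gamma(\xv,\tv)&=\log\det\Bigg(\Id_N+\frac1{\rho N}\sum_{k,j}x_kt_{kj}\Rm_{kj}\Bigg)+\sum_{k,j}\phi(t_{kj}),\\\label{eq:Psi}
\Psi_k(x)&=\max_{0\le\theta\le1}\ \sum_{i=1}^{N_k}\log\Big(1-\theta+\theta\,\frac{p_{ki}}{x}\Big),\qquad x>0.
\end{align}

\vspace{6pt}\begin{prop}[Variational formula]\label{prop:var}
Let $P>0$ bound all $\|\Pm_k\|$. For any admissible solution of \eqref{eq:system},
\begin{align*}
N\bar I_N(\rho)=\inf_{\xv\in(0,P]^K,\ \tv\in(0,1]^M}\Big[\Gamma(\xv,\tv)+\sum_{k=1}^K\Psi_k(x_k)\Big].
\end{align*}
\end{prop}

\section{Examples}\label{sec:ex}
\subsection{Stream control}
If transmitter $k$ sends $n_k$ streams of equal power $p>0$, then $\Psi_k(x)=0$ for $x\ge c_kp$, and
\begin{align*}
\Psi_k(x)=N_k\Big[c_k\log\frac{c_k}{x/p}+(1-c_k)\log\frac{1-c_k}{1-x/p}\Big],\qquad 0<x<c_kp,
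\end{align*}
with $0\log0=0$. The maximum in \eqref{eq:Psi} is attained at $\theta=(c_kp-x)/(p-x)$. The penalty for removing the precoder is thus a binary relative entropy.

\subsection{Uncorrelated point-to-point channel}
Let $K=1$, $n_1=N_1=N$ and $\Pm_1=\Rm_{1j}=\Id_N$. The minimum in Proposition~\ref{prop:var} is attained at $x=1$ and $t_{1j}=1/(1+\delta)$, where $\delta>0$ solves $\rho\delta(1+\delta)=1$. This gives the classical value $\bar I_N(\rho)=\log(1+\delta+1/\rho)-\delta/(1+\delta)$, as in \cite{HCD}.

\section{Conclusion}\label{sec:con}
The deterministic approximation of the mutual information under random beamforming is the value of a minimization problem with one variable per precoder and one per channel column. Deriving this problem directly from the log-determinant gives a short proof of the approximation, under weaker assumptions and with an error bound. The exponent $2/5$ comes from a crude discretization and is not claimed to be sharp.

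\appendices
\section{Proofs}\label{app:proofs}
Replacing $\Rm_{kj}$ by $\Rm_{kj}/\rho$, we assume throughout that $\rho=1$.

\vspace{6pt}\begin{IEEEproof}[Proof of Proposition~\ref{prop:var} (Variational formula)]
First let $\xv\in\RR_+^K$ be arbitrary, let $\dv\ge0$ satisfy $\dv=d(\xv,\dv)$, and put $t_{kj}=1/(1+x_k\delta_{kj})$. We claim that, for $x_k'=x_ke^{\sigma_k}$ and $t_{kj}'=t_{kj}e^{\tau_{kj}}$ with real $\sigma_k,\tau_{kj}$,
\begin{align}\label{eq:tangent1}
\Gamma(\xv',\tv')\ge\Gamma(\xv,\tv)+\sum_k\sigma_k\sum_j(1-t_{kj}),\qquad\text{strictly if }\tv'\neq\tv.
\end{align}
By the Cauchy--Binet formula, $\det(\Id_N+\sum z_{kj}\Rm_{kj})$ is a polynomial in the $z_{kj}$ with nonnegative coefficients. Hence the log-determinant in $\Gamma(\xv',\tv')$ is convex in the variables $\sigma_k+\tau_{kj}$. Its partial derivatives at zero are $x_kt_{kj}\delta_{kj}=1-t_{kj}$. Moreover, $\phi(te^\tau)-\phi(t)=t(e^\tau-1)-\tau\ge-(1-t)\tau$, strictly if $\tau\ne0$. Adding these tangent bounds gives \eqref{eq:tangent1}.

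Now take an admissible solution and let $\xv=\bar\gv$. If $\Pm_k=0$, then $\bar g_k=0$ and $\Psi_k=0$. Such a transmitter contributes nothing to $\bar I_N$, to the infimum, or to the equations of the others, and its own $\delta_{kj}$ and $g_k$ are explicit functions of the other unknowns. We may therefore assume that all $\Pm_k\neq0$, so that all $x_k>0$. Put
\begin{align*}
\theta_k=\frac{g_kx_k}{\bar c_k}\in[0,1),\qquad w_{ki}=1-\theta_k+\theta_k\frac{p_{ki}}{x_k}=\frac{\bar c_k-g_k\bar g_k+g_kp_{ki}}{\bar c_k}.
\end{align*}
The first two equations in \eqref{eq:system} read
\begin{align}\label{eq:kkt}
\sum_{i=1}^{N_k}\frac{p_{ki}}{x_kw_{ki}}=N_k,\qquad \sum_{j=1}^{N_k}(1-t_{kj})=N_k\theta_k .
\end{align}
Summing $1=(1-\theta_k)/w_{ki}+\theta_kp_{ki}/(x_kw_{ki})$ over $i$ gives $\sum_i1/w_{ki}=N_k$, and so $\sum_i(p_{ki}/x_k-1)/w_{ki}=0$. This shows that $x_k\le P$. It also shows that $\theta_k$ is a stationary point of the concave function in \eqref{eq:Psi}, whence $\Psi_k(x_k)=\sum_i\log w_{ki}$. By convexity in $\sigma_k$ and \eqref{eq:kkt},
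\begin{align}\label{eq:tangent2}
\Psi_k(x_k')\ge\sum_i\log\Big(1-\theta_k+\theta_ke^{-\sigma_k}\frac{p_{ki}}{x_k}\Big)\ge\Psi_k(x_k)-\sigma_kN_k\theta_k .
\end{align}
When we add \eqref{eq:tangent1} and \eqref{eq:tangent2}, the terms linear in $\sigma_k$ cancel by \eqref{eq:kkt}. Thus $(\xv,\tv)$ minimizes $\Gamma+\sum_k\Psi_k$ over all positive vectors, and every minimizer has the same $\tv$.

Finally, $\sum_j\phi(t_{kj})=\sum_j\log(1+\bar g_k\delta_{kj})-Ng_k\bar g_k$, so that $\Gamma(\xv,\tv)=N\bar V_N$. The sum $\frac1N\sum_i\log w_{ki}$ is the $k$th bracket in the definition of $\bar I_N$.
\end{IEEEproof}

\vspace{10pt}\begin{IEEEproof}[Proof of Theorem~\ref{th:fundeq} (Fundamental equations)]
Let $R$ and $P$ be positive bounds for the norms of the $\Rm_{kj}$ and $\Pm_k$.

\emph{Uniqueness.} As above, we may discard transmitters with $\Pm_k=0$. We have seen that all admissible solutions share the same $\tv$. By \eqref{eq:kkt} they share the same $\theta_k$, and then the same $x_k$, because $\sum_ip_{ki}/((1-\theta_k)x_k+\theta_kp_{ki})$ is strictly decreasing in $x_k$. The pair $(\xv,\tv)$ determines $\dv$ and $\gv$ through \eqref{eq:system}.

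\emph{Iteration for $\dv$.} For $\xv\in\RR_+^K$, the map $d(\xv,\cdot)$ is continuous and nondecreasing with values in $[0,R]^M$. It has at most one fixed point, by \eqref{eq:tangent1} with all $\sigma_k=0$. By Lemma~\ref{lem:monotone}, all its orbits converge to a fixed point $\Delta(\xv)$. The map $\Delta$ is continuous, since it is bounded and has a closed graph. It is nonincreasing, since $d$ is nonincreasing in $\xv$ and we may compare the orbits started at zero. Hence $\Gc(\xv)=q(\xv,\Delta(\xv))$ is continuous and nonincreasing, and $x_k\Gc_k(\xv)<\bar c_k$.

\emph{Iteration for $\bar g_k$.} Fix $g\ge0$ and let $\Jc=[0,\bar c_k/g)$. On $\Jc$, the function $f_k(\cdot,g)$ is continuous and nondecreasing and satisfies $gf_k(x,g)<c_k\bar c_k$. In particular it maps $\Jc$ into itself. Subtracting $x/\bar c_k$ from each of the $N_k$ terms of $Nf_k$ gives
\begin{align*}
f_k(x,g)-x=\frac{\bar c_k-gx}{N_k}\,S(x,g),\qquad S(x,g)=\sum_{i=1}^{N_k}\frac{p_{ki}-x}{\bar c_k+g(p_{ki}-x)} .
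\end{align*}
Consider $S$ on the interval of all $x$ for which its denominators are positive. There $\partial_xS<0$, $\partial_gS\le0$ and $S(0,g)\ge0$, and $S\to-\infty$ at the right end. So $S(\cdot,g)$ has a unique zero $\xi(g)$, which lies in $[0,P]$. By the implicit function theorem, $\xi$ is continuous and nonincreasing. Every orbit of $f_k(\cdot,g)$ in $\Jc$ moves monotonically towards $\xi(g)$ without crossing it. Its limit is a fixed point in $\Jc$ or the right end of $\Jc$, and hence equals
\begin{align*}
\Xc_k(g)=\min\{\xi(g),\ \bar c_k/g\}.
\end{align*}

\emph{Outer iteration.} The map $\xv\mapsto(\Xc_k(\Gc_k(\xv)))_k$ is continuous and nondecreasing from $[0,P]^K$ to itself. Let $\xv$ be a fixed point and $\gv=\Gc(\xv)$. Since $g_kx_k<\bar c_k$, we have $x_k=\xi(g_k)\in\Jc$. Therefore $x_k=f_k(x_k,g_k)$ and $g_kx_k<c_k\bar c_k$, so that $(\xv,\gv,\Delta(\xv))$ is an admissible solution. By Lemma~\ref{lem:monotone} and uniqueness, a fixed point exists and attracts all orbits. The algorithm satisfies $\bar g_k^{(r+2)}=\Xc_k(\Gc_k(\bar\gv^{(r)}))$, so its even and odd terms form two such orbits. The convergence of $\dv^{(r)}$ and $\gv^{(r)}$ follows by continuity.
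\end{IEEEproof}

\vspace{6pt}\begin{remark}
If $c_k=1$ and $\Pm_k$ is invertible, an inner iteration can converge to the inadmissible root $\bar c_k/g$, a difficulty noted in \cite{CHD}. The proof shows that this does not affect the limit of the outer iteration.
\end{remark}\vspace{6pt}

The precoders will be removed by means of the following estimate.

\vspace{6pt}\begin{lemma}[Expected determinant]\label{lem:det}
Let $\Gm\in\CC^{n\times n}$ be nonnegative definite, let $\Pm=\diag(p_1,\dots,p_n)$ with $0\le p_i\le P$, and let $\Vm$ be a Haar unitary matrix. Define $\Psi$ from $p_1,\dots,p_n$ as in \eqref{eq:Psi}. Then
\begin{align*}
\Big|\log\EE\det(\Id_n+\Pm\Vm\htp\Gm\Vm)-\inf_{0<x\le P}\big[\log\det(\Id_n+x\Gm)+\Psi(x)\big]\Big|\le\log(n+1).
\end{align*}
\end{lemma}

\begin{IEEEproof}
Since $\Psi(x)=0$ for $x\ge P$, the infimum may be taken over all $x>0$. Define $a_m$ and $b_m$ by
\begin{align*}
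\det(\Id_n+x\Gm)=\sum_{m=0}^na_mx^m,\qquad \prod_{i=1}^n(1+xp_i)=\sum_{m=0}^n\binom nmb_mx^m .
\end{align*}
The principal $m\times m$ minors of $\Vm\htp\Gm\Vm$ sum to $a_m$. They have equal means, because the law of $\Vm$ is invariant under column permutations. Expanding in principal minors thus gives
\begin{align}\label{eq:ffc}
\EE\det(\Id_n+\Pm\Vm\htp\Gm\Vm)=\sum_{m=0}^na_mb_m .
\end{align}
Next, $\prod_i(1-\theta+\theta p_i/x)$ is the average of $b_mx^{-m}$ under the binomial weights $\binom nm\theta^m(1-\theta)^{n-m}$. For $\theta=m/n$, the $m$th weight is the largest one and so is at least $1/(n+1)$. Hence
\begin{align}\label{eq:binom}
e^{\Psi(x)}\le\max_mb_mx^{-m}\le(n+1)e^{\Psi(x)} .
\end{align}
This yields the upper bound $\sum_ma_mb_m\le(n+1)e^{\Psi(x)}\det(\Id_n+x\Gm)$ for every $x>0$.

For the lower bound, let $m$ maximize $a_mb_m$. Then $a_m,b_m>0$, as $a_0=b_0=1$. Setting terms with indices $-1$ and $n+1$ to zero, we can choose $x\in(0,\infty)$ with
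\begin{align*}
\max\Big\{\frac{a_{m-1}}{a_m},\frac{b_{m+1}}{b_m}\Big\}\le x\le\min\Big\{\frac{a_m}{a_{m+1}},\frac{b_m}{b_{m-1}}\Big\}.
\end{align*}
Indeed, two of the four required inequalities express the maximality of $a_mb_m$, and the other two the log-concavity of $(a_l)$ and $(b_l)$ from Theorem~\ref{th:newton}. For this $x$, the index $m$ is a local, hence global, maximizer of both log-concave sequences $a_lx^l$ and $b_lx^{-l}$. By \eqref{eq:binom},
\begin{align*}
\sum_la_lb_l\ge(a_mx^m)(b_mx^{-m})\ge\frac{\det(\Id_n+x\Gm)}{n+1}\,e^{\Psi(x)},
\end{align*}
which is the lower bound.
\end{IEEEproof}

\vspace{10pt}\begin{IEEEproof}[Proof of Theorem~\ref{th:mutinf} (Mutual information)]
Below, $C$ and the constants in $O(\cdot)$ depend only on the parameters listed in the theorem. Pad $\Pm_k$ with zeros to size $N_k\times N_k$. For deterministic diagonal matrices $0\preceq\Dm_k\preceq P\Id_{N_k}$, let
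\begin{align*}
\Lambda(\Dm_1,\dots,\Dm_K)=\log\det\Big(\Id_N+\sum_k\Hm_k\Vm_k\Dm_k\Vm_k\htp\Hm_k\htp\Big).
\end{align*}
Then $NI_N=\Lambda(\Pm_1,\dots,\Pm_K)$, and $\Vm_k$ drops out when $\Dm_k$ is a multiple of the identity.

\subsection{Concentration}
Write $\Lambda=\log\det(\Id_N+\Ym\Ym\htp)$ with $\Ym=[\Hm_1\Vm_1\Dm_1^{1/2},\dots,\Hm_K\Vm_K\Dm_K^{1/2}]$. Its differential is $\mathrm{Re}\tr[2\Ym\htp(\Id_N+\Ym\Ym\htp)^{-1}d\Ym]$. The matrix in front of $d\Ym$ has singular values of the form $2s/(1+s^2)\le1$. Thus $\Lambda$ is $1$-Lipschitz in $\Ym$ for the nuclear norm. Replacing one column $\hv_{kj}$ by $\hv'$, or one matrix $\Vm_k$ by $\Vm'$, therefore changes $\Lambda$ by at most
\begin{align}\label{eq:lip}
\sqrt P\,\|\hv_{kj}-\hv'\|\qquad\text{or}\qquad\sqrt P\,\|\Hm_k\|_F\|\Vm_k-\Vm'\|_F,
\end{align}
respectively. We have $\EE\|\hv_{kj}\|^4\le\kappa R^2$, and so $\EE\|\Hm_k\|_F^4\le\kappa R^2N_k^2$. Hence, if any one of the $M+K$ independent inputs is resampled, the change in $\Lambda$ has fourth moment at most $C$. For $\Vm_k$ this uses Theorem~\ref{th:haar}, conditionally on the other inputs. Lemma~\ref{lem:resample} now gives
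\begin{align}\label{eq:conc}
\EE(\Lambda-\EE\Lambda)^4\le CN^2 .
\end{align}

\subsection{Removing the precoders}
Fix $k$ and the matrices $\Dm_l$, $l\neq k$. Write $\Lambda$ for the value at $\Dm_k=\Pm_k$, and $\Lambda_x$ for the value at $\Dm_k=x\Id$. With $\Am=\Id_N+\sum_{l\ne k}\Hm_l\Vm_l\Dm_l\Vm_l\htp\Hm_l\htp$ and $\Gm=\Hm_k\htp\Am^{-1}\Hm_k$,
\begin{align*}
\Lambda=\log\det\Am+\log\det(\Id+\Pm_k\Vm_k\htp\Gm\Vm_k),\qquad
\Lambda_x=\log\det\Am+\log\det(\Id+x\Gm).
\end{align*}
Let $\EE_k$ denote expectation over $\Vm_k$ only. Jensen's inequality, Theorem~\ref{th:haar} and \eqref{eq:lip} give
\begin{align*}
0\le\log\EE_ke^{\Lambda}-\EE_k\Lambda\le3P\|\Hm_k\|_F^2/N_k,
\end{align*}
and the right-hand side has mean at most $3PR$. Applying Lemma~\ref{lem:det} to $\log\EE_ke^\Lambda$ and taking expectations,
\begin{align*}
\Big|\EE\Lambda-\EE\inf_{0<x\le P}[\Lambda_x+\Psi_k(x)]\Big|\le3PR+\log(N_k+1).
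\end{align*}

Exchanging the expectation and the infimum increases the second term by at most $\EE\sup_x(\EE\Lambda_x-\Lambda_x)$, and does not decrease it. Now $0\le\partial_x\Lambda_x\le\tr\Gm\le\|\Hm_k\|_F^2$, so $\Lambda_x$ is nondecreasing and $\EE\Lambda_x$ is $RN_k$-Lipschitz. Rounding $x$ down to a multiple of $P/J$ and using \eqref{eq:conc},
\begin{align*}
\EE\sup_{0<x\le P}(\EE\Lambda_x-\Lambda_x)\le\frac{PRN_k}{J}+\Big(\sum_{i=0}^{J}\EE(\Lambda_{iP/J}-\EE\Lambda_{iP/J})^4\Big)^{1/4}\le C\Big(\frac NJ+J^{1/4}N^{1/2}\Big).
\end{align*}
With $J=\lceil N^{2/5}\rceil$ we obtain $\EE\Lambda=\inf_x[\EE\Lambda_x+\Psi_k(x)]+O(N^{3/5})$, uniformly in the other $\Dm_l$. Applying this for $k=1,\dots,K$ in turn,
\begin{align}\label{eq:step2}
N\,\EE I_N=\inf_{\xv\in(0,P]^K}\Big[\EE\Lambda(x_1\Id,\dots,x_K\Id)+\sum_k\Psi_k(x_k)\Big]+O(N^{3/5}).
\end{align}

\subsection{Removing the channel columns}
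Fix $\xv\in(0,P]^K$ and enumerate the vectors $\sqrt{x_k}\,\hv_{kj}$ as $\zv_1,\dots,\zv_M$. Their covariance matrices $\Sm_1,\dots,\Sm_M$ are the matrices $x_k\Rm_{kj}/N$, of norm at most $PR/N$. For $t_l\in(0,1]$, let
\begin{align*}
F_j(t_1,\dots,t_j)=\EE\log\det\Big(\Id_N+\sum_{l\le j}t_l\Sm_l+\sum_{l>j}\zv_l\zv_l\htp\Big),\qquad j=0,\dots,M.
\end{align*}
Fix $j\ge1$ and $t_1,\dots,t_{j-1}$. Let $\Am\succeq\Id_N$ be the matrix in $F_j$ with the $j$th summand omitted, which is independent of $\zv_j$. Put $\alpha=\zv_j\htp\Am^{-1}\zv_j$ and $a=\EE\alpha$.

Given $\Am$, the variable $\alpha$ has mean $\tr\Sm_j\Am^{-1}$ and, by Lemma~\ref{lem:trace}, variance $O(1/N)$. Deleting a summand $\zv_l\zv_l\htp$ from $\Am$ increases $\Am^{-1}$ by a nonnegative definite matrix of rank and norm at most one. So resampling $\zv_l$ changes $\tr\Sm_j\Am^{-1}$ by at most $\|\Sm_j\|$, and this trace has variance $O(1/N)$ by Lemma~\ref{lem:resample}. Altogether, $\Var\alpha=O(1/N)$.

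The second derivative of $\log(1+s)$ is bounded by one in absolute value on $\RR_+$, and the $N$ eigenvalues of $\Sm_j\Am^{-1}$ lie in $[0,PR/N]$. Taylor's formula therefore gives
\begin{align*}
F_{j-1}-\EE\log\det\Am&=\EE\log(1+\alpha)=\log(1+a)+O(1/N),\\
F_j-\EE\log\det\Am&=\EE\log\det(\Id_N+t_j\Sm_j\Am^{-1})=t_ja+O(1/N).
\end{align*}
Neither $\Am$ nor $a$ depends on $t_j$. By \eqref{eq:legendre},
\begin{align*}
F_{j-1}(t_1,\dots,t_{j-1})=\inf_{0<t_j\le1}\big[F_j(t_1,\dots,t_j)+\phi(t_j)\big]+O(1/N),
\end{align*}
uniformly in $j$, $\xv$ and $t_1,\dots,t_{j-1}$. We apply this for $j=1,\dots,M$. Since $M=O(N)$ and $F_M+\sum_j\phi(t_j)=\Gamma(\xv,\tv)$, we get
\begin{align}\label{eq:step3}
\EE\Lambda(x_1\Id,\dots,x_K\Id)=F_0=\inf_{\tv\in(0,1]^M}\Gamma(\xv,\tv)+O(1).
\end{align}

\subsection{Convergence of the mutual information}
By \eqref{eq:step2}, \eqref{eq:step3} and Proposition~\ref{prop:var}, $|\EE I_N-\bar I_N|\le CN^{-2/5}$, which proves $(ii)$. Together with \eqref{eq:conc}, this gives \eqref{eq:rate}. Consequently $\sum_N\EE|I_N-\bar I_N|^4\le C\sum_NN^{-8/5}<\infty$, and $(i)$ follows from Markov's inequality and the Borel--Cantelli lemma.
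\end{IEEEproof}

\section{Related results}\label{app:related}
The first statement follows from the logarithmic Sobolev inequality with constant $6/n$ on the unitary group \cite[Appendix]{MM} by Herbst's argument \cite[Section 5.1]{Ledoux}.

\vspace{6pt}\begin{theorem}[Concentration of the Haar measure]\label{th:haar}
Let $\Vm$ be an $n\times n$ Haar unitary matrix, and let $F=F(\Vm)$ be real and $L$-Lipschitz for the Frobenius norm. Then $\log\EE e^{s(F-\EE F)}\le3s^2L^2/n$ for all $s\in\RR$. In particular, $\EE(F-\EE F)^4\le C_0L^4/n^2$ with an absolute constant $C_0$.
\end{theorem}

\vspace{6pt}\begin{theorem}[Newton's inequalities {\cite[Theorem 51]{HLP}}]\label{th:newton}
Let $e_0,\dots,e_n$ be the elementary symmetric polynomials of $n$ nonnegative numbers. The sequence $y_m=e_m/\binom nm$, and hence also the sequence $y_m=e_m$, satisfies $y_m^2\ge y_{m-1}y_{m+1}$ for $0<m<n$. Both sequences are positive up to some index and vanish after it.
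\end{theorem}

\section{Useful Lemmas}\label{app:lemmas}
The following three lemmas are standard.

\vspace{6pt}\begin{lemma}[Resampling]\label{lem:resample}
Let $\nu\in\{2,4\}$, and let $F$ be a real function of independent variables $Z_1,\dots,Z_m$ with $\EE|F|^\nu<\infty$. Let $F^{(i)}$ be its value when $Z_i$ is replaced by an independent copy. Then, with an absolute constant $C_0$,
\begin{align*}
\EE|F-\EE F|^\nu\le C_0\,m^{\nu/2}\max_i\EE|F-F^{(i)}|^\nu.
\end{align*}
\end{lemma}
\begin{IEEEproof}
$F-\EE F$ is the sum of the martingale differences $Y_i=\EE[F-F^{(i)}\,|\,Z_1,\dots,Z_i]$. Apply Burkholder's inequality $\EE|\sum_iY_i|^\nu\le C_0\EE(\sum_iY_i^2)^{\nu/2}$ \cite{Burkholder}, and then Jensen's inequality.
\end{IEEEproof}

\vspace{6pt}\begin{lemma}[Quadratic forms]\label{lem:trace}
Let $\uv\in\CC^N$ have independent centered entries with $\EE|u_i|^2=1/N$ and $\EE|u_i|^4\le\kappa/N^2$. For a deterministic Hermitian matrix $\Am$, we have $\Var(\uv\htp\Am\uv)\le(\kappa+2)\|\Am\|^2/N$.
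\end{lemma}
\begin{IEEEproof}
The diagonal and off-diagonal parts of the form are uncorrelated. Their variances are at most $\kappa\|\Am\|_F^2/N^2$ and $2\|\Am\|_F^2/N^2$, and $\|\Am\|_F^2\le N\|\Am\|^2$.
\end{IEEEproof}

\vspace{6pt}\begin{lemma}[Monotone iteration]\label{lem:monotone}
A continuous nondecreasing map of a box $[0,b]^m$ into itself has a fixed point. If it has only one, all orbits converge to it.
\end{lemma}
\begin{IEEEproof}
The orbits of the lowest and the highest corner are monotone, so they converge to fixed points. They enclose every other orbit.
\end{IEEEproof}

\end{document}
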